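\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\I}{\mathrm i}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\title{On the factorization of Stokes matrices at a third order pole\\ for complex coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
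\begin{document}
\maketitle

\begin{abstract}
We consider $n\times n$ linear systems with a third order pole, a purely imaginary irregular type, and otherwise arbitrary complex coefficients. For skew-Hermitian coefficients and a generic irregular type, Xu attached boundary values to the solutions of a one parameter isomonodromy equation and used them to factorize the Stokes matrices. We prove that almost every complex solution has exactly one boundary value in an explicit domain, and that its Stokes matrices factorize. We also find the exact range of the factorization: it holds for a given solution if and only if finitely many principal minors of the Stokes data are nonzero. All such solutions are described to every order at infinity, and all the others obey an explicit lower bound.
\end{abstract}

\section{Introduction}

This paper is about the Stokes matrices of the $n\times n$ system, $n\ge2$,
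\begin{equation}\label{zeq}
\frac{\partial F}{\partial z}=\Big(Uz+tD+N+\frac Bz\Big)F,\qquad
U=\I\diag(u_1,\dots,u_n),\quad D=\I\diag(d_1,\dots,d_n).
\end{equation}
Here $u_1<\dots<u_n$, and the $d_i$ are distinct real numbers. The pair $(N,B)$ lies in the space $\M$ of pairs of \emph{complex} matrices with $\diag N=0$. We write $X_i$ for the entries of a diagonal matrix $X$. The formal exponent at $z=\infty$ is the diagonal matrix $\Lambda=\Lambda(N,B)$ with
\[
\Lambda_i=B_{ii}+\sum_{j\ne i}\frac{N_{ij}N_{ji}}{\I(u_i-u_j)}.
\]
For $k\in\Z$, let $F_k$ be the solution with $F_ke^{-Uz^2/2-tDz}z^{-\Lambda}\to1$ in the sector $|\arg z-k\pi/2|<\pi/2$. The Stokes matrices $S_k=F_k^{-1}F_{k+1}$ and $\Lambda$ are constant along the isomonodromy equation \cite{JMU,Xu}
\begin{equation}\label{iso}
\frac{dN}{dt}=-t[D,\T N]+[D,B]+[\T N,N],\qquad \frac{dB}{dt}=[\T N,B].
\end{equation}
The operator $\T$ acts on off-diagonal matrices by $(\T N)_{ij}=-x_{ij}N_{ij}$, where $x_{ij}=-(d_i-d_j)/(u_i-u_j)$ is the point at which the levels $v_i(x)=u_ix+d_i$ and $v_j(x)$ cross.

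Xu \cite[Theorems 1.1 and 1.3]{Xu} studied the limit $t\to+\infty$ when $N,B$ are skew-Hermitian, $d_1<\dots<d_n$, and the $x_{ij}$, $i<j$, are distinct. He showed that each solution has a regularized limit, its boundary value, and that $S_0S_1$ is an ordered product of Stokes matrices of simpler systems. His proof uses the boundedness of $N,B$ and the unitarity of the propagator on the real axis. Both fail for complex coefficients.

For a second order pole, the step from skew-Hermitian solutions \cite{Xu19} to almost all complex solutions was made by Tang and Xu \cite{TX}; see \cite{WX} for two such poles. For $n=2$, equation \eqref{iso} amounts to Painlev\'e IV, whose connection problem was studied by Kapaev and Its \cite{Ka,IK}. Products over level crossings also occur in integrable Landau--Zener models \cite{CSS}. Here we treat complex coefficients in every rank. The $d_i$ may come in any order, and the crossing points may coincide.

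\subsection{Boundary values of complex solutions}

Let $x_1<\dots<x_m$ be the distinct elements of $\{x_{ij}\}\cup\{0\}$, and let $o$ be the index with $x_o=0$. For $b=(N_0,B_0)\in\M$ and $c\ne o$, let $N^{(c)}$ be the part of $N_0$ in the positions $(i,j)$ with $x_{ij}=x_c$. The \emph{limiting systems} of $b$ are
\begin{equation}\label{lim}
\frac{dK_c}{ds}=(Us+N^{(c)})K_c\quad(c\ne o),\qquad
\frac{dK_o}{ds}=\Big(D+\frac{B_0}s\Big)K_o .
\end{equation}
Their formal exponents are $\lambda_c=\Lambda(N^{(c)},0)$ and $\lambda_o=\diag B_0$, with sum $\Lambda(b)$. Put $\ell_o=2$, $\ell_c=1$ for $c\ne o$, and
\[
\gamma_c=e^{t^2(Ux_c^2/2+Dx_c)}\,t^{\Lambda(b)-\ell_c\lambda_c},\qquad
N^\circ=\sum_{c\ne o}\gamma_cN^{(c)}\gamma_c^{-1},\qquad B^\circ=\gamma_oB_0\gamma_o^{-1}.
\]

\begin{defi}
The pair $b$ is \emph{admissible} if there are a real diagonal matrix $p$ and $0<\varepsilon\le1$ such that the matrices $w_c=\re(\Lambda(b)-\ell_c\lambda_c)-p$ satisfy
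\begin{equation}\label{adm}
w_{c,i}-w_{c,j}\le\ell_c-\varepsilon\qquad\text{whenever $c=o$, or $c\neq o$ and $N^{(c)}_{ij}\ne0$}.
\end{equation}
\end{defi}

We write $\|X\|_p=\|t^{-p}Xt^p\|$, using the operator norm. By a \emph{series} we mean a formal sum of terms $a\,e^{\I\omega t^2}t^\mu$, with $\omega\in\mathbb R$ and $\mu\in\C$, which for each $r$ has finitely many terms with $\re\mu\ge-r$. The sum of those terms of $\wh X$ is denoted by $\wh X^{[r]}$. The notation $X\sim\wh X$ means that $X-\wh X^{[r]}=O(t^{-r})$ for all $r$ as $t\to+\infty$. In Section \ref{formal} an algebraic recursion attaches two series $\wh N,\wh B$ to every admissible pair.

\begin{thm}\label{thm1}
\begin{itemize}
\item[(a)] For every admissible $b$ there is a unique solution of \eqref{iso} with $N\sim\wh N$ and $B\sim\wh B$. It has no poles for large real $t$, its exponent is $\Lambda(b)$, and
\begin{equation}\label{lead}
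\big\|N-N^\circ-t^{-1}\T^{-1}(B^\circ-\lambda_o)\big\|_p=O(t^{1-2\varepsilon}),\qquad
B=\Gamma B^\circ\Gamma^{-1}\ \text{ with }\ \|\Gamma-1\|_p=O(t^{-\varepsilon}).
\end{equation}
We call $b$ its boundary value. A solution has at most one boundary value.
\item[(b)] For Lebesgue almost every $(N(1),B(1))\in\M$, the solution has a boundary value.
\end{itemize}
\end{thm}

\begin{rmk}
Suppose that the $x_{ij}$, $i<j$, are distinct and that $(N_0)_{ij}\ne0$ for all $i\ne j$. Put $q_{ij}=\re\frac{(N_0)_{ij}(N_0)_{ji}}{\I(u_i-u_j)}$ and $q_{i0}=-q_{0i}=\re(B_0)_{ii}$. Admissibility says that $q$ differs from a coboundary by less than $1/2$ on each edge of the complete graph on $\{0,\dots,n\}$. Equivalently,
\[
|q_{i_1i_2}+q_{i_2i_3}+\dots+q_{i_ki_1}|<k/2\qquad\text{for every simple cycle}.
\]
These inequalities define the Voronoi cell of the lattice of integral flows \cite{BHN}.
\end{rmk}

\begin{rmk}
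A skew-Hermitian pair is admissible with $p=0$ and $\varepsilon=1$. Then \eqref{lead} gives $N=N^\circ+O(t^{-1})$ and $B=B^\circ+O(t^{-1})$, which are the regularized limits of \cite{Xu}. Those limits force $N_{ij}N_{ji}$ to converge, and this fails on an open set of complex solutions. Indeed, let $n=2$, $(B_0)_{12}(N_0)_{21}\ne0$ and $\alpha=2(q_{12}+q_{20}+q_{01})\in(1,3/2)$. Choose $p$ so that $w_c=0$ at the crossing point, and take $\varepsilon=2-\alpha$. By \eqref{lead}, $|N_{12}N_{21}|$ grows like $t^{\alpha-1}$. So the correction terms in Theorem \ref{thm1} are needed.
\end{rmk}

\subsection{The factorization of the Stokes matrices}

For $c\ne o$, define canonical solutions $K_{c,k}$ of \eqref{lim} on the same sectors as $F_k$. For even $k$, let $K_{o,k}$ be the canonical solution on $|\arg s-k\pi/2|<\pi$. Set
\[
T_c^\pm=(D_c^\pm)^{-1}K_{c,0}^{-1}K_{c,\pm2}\,D_c^\pm,\qquad
D_c^\pm=\prod_{a\ne c}(x_c-x_a)^{\lambda_a},
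\]
where negative numbers have argument $\pm\pi$ in $D_c^\pm$.

\begin{thm}\label{thm2}
The solution with boundary value $b$ has Stokes matrices given by
\begin{equation}\label{fact}
S_0S_1=T_m^+\cdots T_1^+,\qquad (S_{-2}S_{-1})^{-1}=T_m^-\cdots T_1^-.
\end{equation}
\end{thm}

The $S_k$ are unitriangular, so \eqref{fact} and $\Lambda$ determine all of them. Under the hypotheses of \cite{Xu} we have $o=m$, the first identity is Xu's formula, and the second is its Hermitian conjugate inverse. For complex coefficients the two identities are independent.

\subsection{The exact range of the factorization}

For real $x\ne0$, let $M_x=F_{-1}(x-\I0)^{-1}F_1(x+\I0)$. Thus
\[
M_x=S_{-1}S_0\quad(x>0),\qquad M_x=S_{-2}^{-1}e^{2\pi\I\Lambda}S_1^{-1}\quad(x<0).
\]
For real $x\notin\{x_c\}$ and $y\notin\{v_i(x)\}$, let $\mu(x,y)$ be the principal minor of $M_x$ on the set $J=\{i:v_i(x)>y\}$. It depends only on the chamber of $(x,y)$ in the arrangement of the lines $y=v_i(x)$ and $x=0$. Borrowing a term from \cite{BFZ}, we call it a \emph{chamber minor}.

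A \emph{Schlesinger transform} of a system is a system of the same form whose canonical solutions are $P(z)F_k$, with $P\in{\rm GL}_n(\C[z])$ independent of $k$ \cite{JM}. It has the same $S_k$ and $e^{2\pi\I\Lambda}$.

\begin{thm}\label{thm3}
For an arbitrary solution $(N,B)$ of \eqref{iso}, the following are equivalent.
\begin{itemize}
\item[(i)] Some $b\in\M$, admissible or not, satisfies \eqref{fact} and $e^{2\pi\I\Lambda(b)}=e^{2\pi\I\Lambda}$.
\item[(ii)] All chamber minors are nonzero.
\item[(iii)] The solution is a Schlesinger transform of a solution $\xi(t)$ that has a boundary value.
\end{itemize}
In this case $(N,B)=g(t,\xi(t))/f(t,\xi(t))$ for a polynomial map $g$ and a polynomial $f$, and the asymptotic series of the denominator is not zero.

If instead $\mu(x,y)=0$, then for every regular time $t>0$ and every invertible diagonal matrix $h$,
\begin{equation}\label{gap}
\frac{\|hN(t)h^{-1}\|}{t}+\frac{\|hB(t)h^{-1}\|}{|x|\,t^2}\ \ge\ \min_i|v_i(x)-y|.
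\end{equation}
Solutions of this second kind exist for all $U,D$.
\end{thm}

So the factorization is false for some complex systems, and (ii) is exactly the hypothesis it needs. We do not determine the asymptotics of the solutions of the second kind beyond \eqref{gap}.

Section \ref{secglue} relates the monodromy data of \eqref{zeq} and \eqref{lim}. Section \ref{secref} solves the inverse problem for large $t$ by a version of the steepest descent method of Deift and Zhou \cite{DZ,FIKN}. Section \ref{secall} proves Theorems \ref{thm1}(b) and \ref{thm3}.

\section{Gluing of monodromy data}\label{secglue}

We call an entire function with values in ${\rm GL}_n(\C)$ a \emph{unit}.

\subsection{Standard facts on canonical solutions}

The systems \eqref{lim} have formal solutions $\wh H_c\phi_c$, where
\[
\wh H_c=1+\sum_{k\ge1}H_{c,k}s^{-k},\qquad \phi_c=e^{Us^2/2}s^{\lambda_c}\ \ (c\ne o),\qquad \phi_o=e^{Ds}s^{\lambda_o}.
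\]
Likewise \eqref{zeq} has a formal solution $\wh He^{Uz^2/2+tDz}z^\Lambda$. We use the following results.

\begin{itemize}
\item[(F1)] \cite{Sib,JMU} The coefficients of $\wh H$ are polynomials in $t,N,B$. The $F_k$ are holomorphic in $N,B$, and their asymptotic expansions hold on closed subsectors, locally uniformly in $N,B$. One has $F_{k+4}(ze^{2\pi\I})=F_k(z)e^{2\pi\I\Lambda}$. The same is true for \eqref{lim}. The matrix $S_k$ is lower unitriangular for even $k$ and upper unitriangular for odd $k$.
\item[(F2)] \cite{Miwa,Mal,JMU} The solutions of \eqref{iso} are meromorphic on $\C$. (Malgrange's argument modifies the bundle only at $z=\infty$ and needs no condition on $B$.) Along a solution, $\partial_tF_k=(Dz+\T N)F_k$. Hence $F_k(z,t')F_k(z,t)^{-1}$ is a unit for regular times $t,t'$.
\item[(F3)] \cite{Sib} Given an exponential factor, a diagonal exponent, and Stokes matrices of the corresponding unitriangular shapes, some germ of a meromorphic system at $\infty$ has these data (Sibuya). A holomorphic ${\rm GL}_n$-valued function on a punctured neighbourhood of $\infty$ equals $P^{-1}E$, where $P$ is meromorphic at $\infty$ and $E$ is a unit (Birkhoff).
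\end{itemize}

\begin{lem}\label{liou}
Suppose that two systems \eqref{zeq} with the same $t$ have the same Stokes matrices and the same $e^{2\pi\I\Lambda}$, and that $P=F_0'F_0^{-1}$ is a unit. Then $P\in{\rm GL}_n(\C[z])$, and $P=1$ if $\Lambda'=\Lambda$. The same holds for each type of system in \eqref{lim}.
\end{lem}
\begin{proof}
We have $P=F_k'F_k^{-1}$ for every $k$. Hence $P\sim\wh H'z^{\Lambda'-\Lambda}\wh H^{-1}$ in all directions, and Liouville's theorem applies to $P^{\pm1}$.
\end{proof}

\subsection{A chain of Gauss decompositions}

Put $x_0=-\infty$, $x_{m+1}=+\infty$ and $I_a=(x_a,x_{a+1})$ for $0\le a\le m$. Let $\cU_a^\pm$ be the group of matrices with unit diagonal whose $(i,j)$ entry, $i\ne j$, vanishes unless $\pm(v_i-v_j)>0$ on $I_a$. So $\cU_m^+=\cU_0^-$ is the lower unitriangular group, and $\cU_m^-=\cU_0^+$ is the upper one.

Let $\cG_c$ be the centralizer of $V_c=Ux_c+D$ in ${\rm GL}_n$. It normalizes $\cR_c^\pm=\cU_{c-1}^\pm\cap\cU_c^\pm$. Since two levels cross exactly once, for either sign we have
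\begin{equation}\label{groups}
\cU_c=(\cG_c\cap\cU_m)\cR_c,\qquad \cU_{c-1}=(\cG_c\cap\cU_0)\cR_c,\qquad
\cU_{c-1}\cap\cU_m\subset\cR_c,\qquad \cU_c\cap\cU_0\subset\cR_c .
\end{equation}
In particular $\cU_o=\cU_{o-1}=\cR_o$. For $c\ne o$ the solutions $K_{c,k}$ take values in $\cG_c$, and
\begin{equation}\label{shape}
K_{c,0}^{-1}K_{c,\pm1}\in\cG_c\cap\cU_m^\pm,\qquad
K_{c,\pm1}^{-1}K_{c,\pm2}\in\cG_c\cap\cU_0^\pm,\qquad\text{while}\quad T_o^\pm\in\cR_o^\pm .
\end{equation}
Put $\Delta_a=\exp(2\pi\I\sum_{c>a}\lambda_c)$, so that $D_c^+=D_c^-\Delta_c$.

\begin{lem}\label{chain}
For every $b\in\M$ there are $L_a^\pm\in\cU_a^\pm$, $0\le a\le m$, holomorphic in $b$, with $L_c^\pm=T_c^\pm L_{c-1}^\pm$. The matrix $(L_a^-)^{-1}\Delta_aL_a^+$ takes one value for all $a<o$ and one value for all $a\ge o$.
\end{lem}
\begin{proof}
Fix a sign. We use the standard decomposition $\cU_a=(\cU_a\cap\cU_m)(\cU_a\cap\cU_0)$. By \eqref{groups} and \eqref{shape},
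\[
T_c\,\cU_{c-1}\cU_0\subset T_c\cR_c\,\cU_0=\cR_cT_c\,\cU_0\subset\cU_c\,\cU_0,
\]
and symmetrically $\cU_m\cU_cT_c\subset\cU_m\cU_{c-1}$. By induction we can write $T_a\cdots T_1=nA$ and $T_m\cdots T_{a+1}=A'n'$, with $n,n'\in\cU_a$, $A\in\cU_0$ and $A'\in\cU_m$. Write $n'n=k'k$ with $k'\in\cU_a\cap\cU_m$ and $k\in\cU_a\cap\cU_0$. Then $(A'k')(kA)$ is the triangular factorization of $T_m\cdots T_1$. So $L_0=(kA)^{-1}$ is independent of $a$ and holomorphic in $b$, and $L_a=T_a\cdots T_1L_0=nk^{-1}$ lies in $\cU_a$.

For $c\ne o$ the solutions of \eqref{lim} are entire, so $K_{c,2}=K_{c,-2}e^{2\pi\I\lambda_c}$. This gives
\begin{equation}\label{cyc}
\Delta_cT_c^+=T_c^-\Delta_{c-1}\qquad(c\ne o),
\end{equation}
which is the last assertion.
\end{proof}

\begin{defi}
The system \eqref{zeq} at a time $t>0$ is \emph{glued from} $b\in\M$ if
\begin{itemize}
\item[(G1)] \eqref{fact} holds and $e^{2\pi\I\Lambda}=e^{2\pi\I\Lambda(b)}$;
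\item[(G2)] $F_0(z)\,T_m^+\cdots T_{o+1}^+\,(K_{o,0}(tz)D_o^+)^{-1}$ is a unit.
\end{itemize}
\end{defi}

\begin{lem}\label{glue}
\begin{itemize}
\item[(a)] A solution of \eqref{iso} that is glued from $b$ at one regular time $t>0$ is glued from $b$ at all of them.
\item[(b)] Two systems glued from $b$ at the same time are Schlesinger transforms of each other. They coincide if their exponents do.
\item[(c)] Condition {\rm(G1)} implies
\begin{equation}\label{gauss}
M_x=(L_a^-)^{-1}\Delta_aL_a^+,\qquad \mu(x,y)=\prod_{j\in J}\Delta_{a,j}\ne0\qquad(x\in I_a).
\end{equation}
\item[(d)] If a system is glued from $b$ and from $b'$, then all $\lambda_c-\lambda_c'$ are integral. If they all vanish, then $b=b'$.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) follows from (F2) and $t\partial_tK_{o,0}(tz)=(Dtz+B_0)K_{o,0}(tz)$. Part (b) is Lemma \ref{liou}.

By (G1) and uniqueness of triangular factorization, $L_m^+=S_0$, $L_0^+=S_1^{-1}$, $L_m^-=S_{-1}^{-1}$ and $L_0^-=S_{-2}$. This proves the formula for $M_x$ when $a=0$ or $m$, and Lemma \ref{chain} extends it to all $a$. It is a Gauss decomposition for the order of the levels on $I_a$, which gives the minors.

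Such a decomposition is unique. So in (d) the two pairs have the same $\Delta_a$, $L_a^\pm$ and $T_c^\pm$, and the first claim follows. If the exponents agree, so do the $D_c^\pm$ and hence the Stokes matrices of \eqref{lim}. Then Lemma \ref{liou} gives $b=b'$, where for $c=o$ we use (G2).
\end{proof}

\subsection{Construction of the limiting systems}

The row reduction in the next proof is the one that produces the shifted Popov form \cite{BLV}.

\begin{lem}\label{real}
Let $\vartheta$ be $Us^2/2$, $Ds$ or $Us^2/2+Ds$. Prescribe Stokes matrices for $e^\vartheta$ and a diagonal formal monodromy $e^{2\pi\I\lambda'}$, and let $C^\pm$ be the resulting values of $K_0^{-1}K_{\pm2}$. Let $Z$ be invertible and holomorphic on the universal cover of $\C^*$, with monodromy $C^-e^{2\pi\I\lambda'}(C^+)^{-1}$. Suppose that $(\partial_sZ)Z^{-1}$ has at most a simple pole at $0$.

Then some system $\partial_sK=(\partial_s\vartheta+N'+B'/s)K$ with $\diag N'=0$ has these data, and $K_0Z^{-1}$ is a unit. Here $N'=0$ if $\vartheta=Ds$, and $B'=0$ if $Z=1$.

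Let $\varpi$ be real diagonal, with the entries of $\sigma=\re\lambda'-\varpi$ distinct modulo $\Z$. Then the system can be chosen so that, with $\lambda$ its exponent and $w=\varpi-\re\lambda$, we have $w_i-w_j<1$ whenever $N'_{ij}\ne0$.
\end{lem}
\begin{proof}
By (F3) there is a germ with these data. Its solution $K_0$ has the same monodromy as $Z$. Apply Birkhoff's factorization to $K_0Z^{-1}$ and multiply all $K_k$ by $P$. Now $K_0Z^{-1}$ is a unit, and $K_k\sim Ye^\vartheta s^{\lambda'}$ with $Y\in{\rm GL}_n(\C((s^{-1})))$. We remain free to perform row operations over $\C[s]$.

Give the row monomial $s^ke_j$ the weight $k+\sigma_j$. These weights are distinct. The weight of a row is that of its heaviest, or leading, monomial. If two rows of $Y$ lead in the same column, a row operation lowers the weight of one of them. The weights lie in $\bigcup_j(\sigma_j+\Z)$, and their sum is at least $\deg\det Y+\tr\sigma$, so this process stops. After permuting and scaling, row $i$ leads with $s^{\nu_i}e_i$.

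Row $i$ has only finitely many possible monomials $s^ke_j$ with $j\ne i$ and $k\ge\nu_j$. Remove them, heaviest first, by subtracting multiples of $s^{k-\nu_j}$ times row $j$. We obtain
\[
Y=(1+H_1s^{-1}+\cdots)s^\nu,\qquad (H_1)_{ij}\ne0\ \Longrightarrow\ \sigma_j+\nu_j-1<\sigma_i+\nu_i .
\]
The matrix $(\partial_sK_0)K_0^{-1}$ is holomorphic on $\C^*$. It has at most a simple pole at $0$, and none if $Z=1$. At $\infty$ it equals $\partial_s\vartheta+N'+O(s^{-1})$, where $N'=0$ if $\vartheta=Ds$ and $N'=[H_1,U]$ otherwise. So it has the required form. Finally $\lambda=\lambda'+\nu$, so $w=-\sigma-\nu$.
\end{proof}

\begin{pro}\label{exist}
A system \eqref{zeq} with $t>0$ and nonzero chamber minors is glued from an admissible pair.
\end{pro}
\begin{proof}
The hypothesis gives decompositions $M_x=(L_a^-)^{-1}\Delta_aL_a^+$ for $x\in I_a$, with $L_a^\pm\in\cU_a^\pm$ and $\Delta_a$ diagonal. We take these as definitions and put $T_c^\pm=L_c^\pm(L_{c-1}^\pm)^{-1}$. The cases $a=0,m$ give \eqref{fact}, $\Delta_m=1$ and $\Delta_0=e^{2\pi\I\Lambda}$. Clearly $T_o^\pm\in\cR_o^\pm$.

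For $c\ne o$, the same matrix is decomposed on $I_{c-1}$ and $I_c$, so \eqref{cyc} holds. Its factorization in $\cR_c^-\cG_c\cR_c^+$ is unique. Hence $L_c^\pm$ and $L_{c-1}^\pm$ have the same $\cR_c^\pm$-component in \eqref{groups}, and $T_c^\pm\in(\cG_c\cap\cU_m^\pm)(\cG_c\cap\cU_0^\pm)$.

For each $c$ we apply Lemma \ref{real} to the data
\[
C^+=T_c^+,\qquad C^-=\Delta_c^{-1}T_c^-\Delta_c,\qquad e^{2\pi\I\lambda'}=\Delta_{c-1}\Delta_c^{-1}.
\]
The required monodromy is $\Delta_c^{-1}T_c^-\Delta_{c-1}(T_c^+)^{-1}$.

For $c=o$, take $Z(s)=F_1(s/t)(L_o^+)^{-1}=F_0(s/t)T_m^+\cdots T_{o+1}^+$. It has this monodromy, because $F_1$ has monodromy $M_1^{-1}M_{-1}$. We obtain a system with some exponent $\lambda_o$. Choose $\varpi$ generic and close to $2\re\lambda_o$.

For $c\ne o$ the monodromy is trivial by \eqref{cyc}. We apply the lemma to each block of $\cG_c$, with $Z=1$ and this $\varpi$.

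The exponents are now fixed, and they define $D_c^\pm$. Replace the solutions $K$ of the $c$-th system by $D_c^+K(D_c^+)^{-1}$. The resulting pair $b$ satisfies (G1) and (G2), and \eqref{adm} holds with $p=\re\Lambda(b)-\varpi$.
\end{proof}

\section{Reference solutions and the inverse problem}\label{secref}

Throughout this section $b$ is admissible, and $p,\varepsilon$ are as in \eqref{adm}. The \emph{order} of a matrix series $X$ is the largest $\re\mu$ that occurs in $t^{-p}Xt^p$. We put $\rho=\frac14\min_{a\ne c}|x_a-x_c|$.

\subsection{The formal series}\label{formal}

On $|x-x_c|<3\rho$, let $g_c(x)=\prod_{a\ne c}\big(\frac{x-x_a}{x_c-x_a}\big)^{\lambda_a}$, with $g_c(x_c)=1$. For $c\ne o$ define the series
\[
G_c(x)=\Ad_{\gamma_cg_c(x)}\wh H_c\big(t(x-x_c)\big).
\]
At the origin we first factorize, as power series in $t^{-1}$ with constant term $1$,
\begin{equation}\label{Gpm}
\Ad_{e^{Uz^2/2}g_o(z/t)}\wh H_o(tz)=G^+(z)G^-(z),\qquad\text{and put}\quad G_o(x)=\Ad_{\gamma_o}G^-(tx).
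\end{equation}
Here the coefficients of $G^+$ are entire, and those of $G^--1$ lie in $z^{-1}\C[z^{-1}]$. They are found recursively by separating principal parts. The coefficient of $t^{-1}$ on the left is $H_{o,1}/z+O(z)$, so
\begin{equation}\label{Gest}
G^+(0)=1+O(t^{-2}),\qquad G^-(tx)=1+H_{o,1}/(t^2x)+O(t^{-3}).
\end{equation}
Let ${\rm pp}_c$ denote the principal part at $x_c$.

\begin{lem}\label{series}
Each $G_c-1$ has order at most $-\varepsilon$. The equation
\begin{equation}\label{rec}
\wh R=1+\sum_c{\rm pp}_c\big(\wh R\,(1-G_c^{-1})\big)
\end{equation}
has a unique series solution with coefficients rational in $x$. Up to terms of order at most $-2\varepsilon$,
\begin{equation}\label{first}
\wh R=1+\sum_c\frac{\gamma_cH_{c,1}\gamma_c^{-1}}{t^{\ell_c}(x-x_c)}.
\end{equation}
The coefficients of $\wh E_c=\wh RG_c^{-1}$ are holomorphic on $|x-x_c|<3\rho$.
\end{lem}
\begin{proof}
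For $c\ne o$, substitution in \eqref{lim} gives
\[
[H_{c,k+1},U]=N^{(c)}H_{c,k}+H_{c,k-1}(k-1-\lambda_c),\qquad H_{c,0}=1,\quad H_{c,-1}=0.
\]
By \eqref{adm} and induction, $\Ad_{\gamma_c}H_{c,k}$ has order at most $k(1-\varepsilon)$; its diagonal part is constant. So the $k$-th term of $G_c$ has order at most $-k\varepsilon$. For $c=o$, the conjugate of any constant matrix by $\gamma_o$ has order at most $2-\varepsilon$. By \eqref{Gest}, the first term of $G_o-1$ has order at most $-\varepsilon$, and the rest at most $-1-\varepsilon\le-2\varepsilon$.

Thus each iteration of \eqref{rec} lowers the order by $\varepsilon$. This gives existence, uniqueness and \eqref{first}. Finally, \eqref{rec} implies ${\rm pp}_c\wh E_c=0$.
\end{proof}

Write $\wh R=1+\wh R_1/x+\cdots$ at $x=\infty$. The series of Theorem \ref{thm1} are
\begin{equation}\label{NB}
\wh N=t[\wh R_1,U],\qquad \wh B=\wh\Gamma B^\circ\wh\Gamma^{-1},\qquad
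\wh\Gamma=\wh E_o(0)\Ad_{\gamma_o}G^+(0)^{-1}.
\end{equation}
We have $[H_{c,1},U]=N^{(c)}$ for $c\ne o$, and $[H_{o,1},D]=B_0-\lambda_o$. Hence \eqref{Gest} and \eqref{first} show that these series obey the estimates \eqref{lead}.

\subsection{Matching of the reference solutions}

In the half planes $\pm\im z\ge0$, with principal branches, we use the diagonal function from \cite{Xu},
\[
\Phi(z)=e^{Uz^2/2+tDz}\prod_c(z-tx_c)^{\lambda_c}.
\]
Near $tx_c$ it equals $h_c\,\phi_c(s)D_c^\pm$, where
\[
s=z-tx_c,\quad h_c=\gamma_cg_c(z/t)e^{tV_cs}\quad(c\ne o);\qquad s=tz,\quad h_o=\gamma_og_o(z/t)e^{Uz^2/2}.
\]

\begin{pro}\label{inverse}
There are $t_0>1$, $r_0>0$ and $C$ with the following property. For $t\ge t_0$ and $\|b'-b\|<t^{-r_0}$, there is a unique $\Psi_t(b')\in\M$ that has exponent $\Lambda(b')$ and is glued from $b'$ at time $t$. It is holomorphic in $b'$, and $\|\Psi_t(b')\|\le t^C$. Moreover $\Psi_t(b)\sim(\wh N,\wh B)$, the estimates \eqref{lead} hold, and
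\begin{equation}\label{diagF}
\diag\big(F_1(tx)\Phi(tx)^{-1}\big)\to1\qquad\text{as $t\to+\infty$, for $x\in\I(2\rho,\infty)$}.
\end{equation}
\end{pro}
\begin{proof}
Uniqueness is Lemma \ref{glue}(b). We first take $b'=b$ and fix a large $r$. The exponents $C$ below are independent of $r$. The constants implied by $O(\cdot)$, and the threshold for $t$, may depend on $r$.

\smallskip\noindent\emph{The reference solutions.}
Let $\cO_o=\{|z|\le1\}$ and $\cO_c=\{|z-tx_c|\le\rho t\}$ for $c\ne o$. Put
\[
Q_c=\wh E_c^{[r]}(z/t)\quad(c\ne o),\qquad Q_o=\wh E_o^{[r]}(z/t)\Ad_{\gamma_o}\big((G^+)^{[r]}(z)\big)^{-1}.
\]
Outside the discs put
\[
Q=\wh E_o^{[r]}(z/t)\Ad_{\gamma_o}(G^-)^{[r]}(z)\quad(|z|\le\rho t),\qquad Q=\wh R^{[r]}(z/t)\quad(|z|>\rho t).
\]
Each factor is $1+O(t^{-\varepsilon})$ after conjugation by $t^{-p}$ or $\gamma_o^{-1}$. So these matrices and their inverses are $O(t^C)$. Let
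\[
\Omega_a=\{z:\ |\im z|\le\re z-tx_a,\ \ |\im z|\le tx_{a+1}-\re z\},\qquad0\le a\le m.
\]
The circles $\partial\cO_c$ and $|z|=\rho t$, and the parts of $\partial\Omega_a$ outside the discs, cut the plane into finitely many regions $\alpha$. For $\pm\im z\ge0$ define
\[
\cP_\alpha=\begin{cases}
Q_ch_cK_{c,0}(s)D_c^\pm L_c^\pm&\text{if }\alpha=\cO_c,\\
Q\Phi L_a^\pm&\text{if }\alpha\subset\Omega_a,\\
Q\Phi&\text{otherwise}.
\end{cases}
\]
Each formula extends to the $\frac1{100}$-neighbourhood of its region. Set $K_{o,\pm1}=K_{o,0}$. Then
\begin{equation}\label{three}
K_{c,0}D_c^\pm L_c^\pm=K_{c,\pm1}D_c^\pm A_c^\pm=K_{c,\pm2}D_c^\pm L_{c-1}^\pm
\end{equation}
for a constant matrix $A_c^\pm$. By \eqref{shape}, the first equality gives $A_c^\pm\in\cU_c^\pm$ and the second gives $A_c^\pm\in\cU_{c-1}^\pm$. So $A_c^\pm\in\cR_c^\pm$.

On the real interval $tI_a$, every $\cP_\alpha$ defined there satisfies
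\begin{equation}\label{jump}
\cP_\alpha(z+\I0)=\cP_\alpha(z-\I0)\,(L_a^-)^{-1}\Delta_aL_a^+ .
\end{equation}
In $\Omega_a$ this holds because $\Phi$ jumps by $\Delta_a$. In a disc it follows from $D_c^+=D_c^-\Delta_c$, using the last expression in \eqref{three} to the left of the centre. By Lemma \ref{chain} the jump is constant on each half axis.

\smallskip\noindent\emph{Comparison on the overlaps.}
We claim that
\begin{equation}\label{match}
\cP_\alpha\cP_\beta^{-1}=1+O(t^{C-r})
\end{equation}
wherever both are defined. On the overlaps,
\[
|\Phi_i/\Phi_j|=O\Big((t+|z|)^C\exp\big(-t\,\im z\cdot(v_i-v_j)(\re z/t)\big)\Big).
\]
Near $\partial\Omega_a$ and outside the discs, $|\im z|\ge1/2$, and $\re z/t$ lies in $I_a$ at distance at least $\rho/2$ from every $x_{ij}$. Hence $\Ad_\Phi L_a^\pm=1+O(e^{-\theta(t+|z|)})$ there, for some $\theta>0$. In the same way $\Ad_\Phi A_c^\pm=1+O(e^{-\theta t})$ near the top and bottom quarters of $\partial\cO_c$.

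Near $|z|=\rho t$, the claim follows from $\wh R=\wh E_oG_o$. Near $\partial\cO_c$, we use on each quarter the expression in \eqref{three} whose solution $K_{c,k}$ is canonical there. It remains to compare $Q$ with
\begin{equation}\label{local}
Q_c\Ad_{h_c}\big(K_{c,k}\phi_c^{-1}\big).
\end{equation}
Here $|s|$ is of order $t$, so $K_{c,k}\phi_c^{-1}$ has the expansion $\wh H_c(s)$. For $c\ne o$ it lies in $\cG_c$, so the factor $e^{tV_cs}$ drops out, and we conclude by $\wh R=\wh E_cG_c$. For $c=o$ we conclude by \eqref{Gpm}. This proves \eqref{match}.

\smallskip\noindent\emph{Correction to an exact solution.}
Take a smooth partition of unity $\chi_\alpha$ subordinate to the neighbourhoods, with gradients bounded independently of $t$. By \eqref{match}, $\cP=\sum\chi_\alpha\cP_\alpha$ is invertible. It has the jump \eqref{jump}, so $W=(\bar\partial\cP)\cP^{-1}$ is smooth on $\C$, and $W$ vanishes near $0$. Since $\sum\bar\partial\chi_\alpha=0$, we have $W=O(t^{C-r})$. Outside a disc of radius $O(t)$, we have $W=O(e^{-\theta|z|/2})$. Therefore
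\[
X(z)=1+\frac1\pi\int_\C\frac{X(\zeta)W(\zeta)}{\zeta-z}\,d^2\zeta
\]
is solved by a Neumann series in bounded continuous functions, once $r$ is large. The solution satisfies $\bar\partial X=-XW$ and $X=1+O(t^{C-r})$. At infinity, $X=1+X_1/z+O(z^{-2})$ with $X_1=O(t^{C-r})$.

The function $\cF=X\cP$ is holomorphic and invertible in both half planes, with constant jumps. So $(\partial_z\cF)\cF^{-1}$ is holomorphic on $\C^*$. Near $0$ we have $\cF=XQ_oh_oK_{o,0}(tz)D_o^\pm L_o^\pm$, with $XQ_oh_o$ holomorphic and invertible. Near $\infty$, in each enlarged region, $\cF$ is $Y\Phi$ times a constant, where $Y=1+(t\wh R_1^{[r]}+X_1)/z+O(z^{-2})$. Cauchy's estimate gives $\partial_zY=O(z^{-2})$. By Liouville's theorem $\cF$ solves \eqref{zeq} with
\begin{equation}\label{exact}
N=[t\wh R_1^{[r]}+X_1,U],\qquad B=\Gamma B^\circ\Gamma^{-1},\qquad \Gamma=X(0)Q_o(0).
\end{equation}

A canonical solution and its exponent are determined by the asymptotics in any open sector around the central ray, because each $e^{\I(u_i-u_j)z^2/2}$ grows on one side of that ray. Hence the exponent is $\Lambda(b)$, and
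\[
F_{\pm1}=\cF,\qquad F_0=\cF(L_m^\pm)^{-1},\qquad F_{\pm2}=\cF(L_0^\pm)^{-1}.
\]
This gives (G1), and the form of $\cF$ near $0$ gives (G2). By uniqueness, the pair $(N,B)$ in \eqref{exact} does not depend on $r$. Comparing with \eqref{NB} for all $r$, we get the expansions and \eqref{lead}. At the points in \eqref{diagF} we have $F_1\Phi^{-1}=X\wh R^{[r]}$, whose diagonal tends to $1$.

\smallskip\noindent\emph{Nearby pairs.}
Let $\|b'-b\|<t^{-r}$. Keep $Q$ and $Q_c$, but form $\Phi,h_c,\phi_c,K_{c,k},D_c^\pm,L_a^\pm$ from $b'$. The jump \eqref{jump} and the exponential estimates persist. By (F1), the second factor in \eqref{local} is holomorphic in $b'$ and is $O(t^C)$ for $\|b'-b\|\le1$. So it changes by $O(t^{C-r})$, and \eqref{match} persists. The rest of the construction is holomorphic in $b'$. We take for $r_0$ any sufficiently large $r$.
\end{proof}

\subsection{Dependence on the boundary value}

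\begin{lem}\label{stable}
\begin{itemize}
\item[(a)] If $\|b'-b\|<t_1^{-r_0}$, then $t\mapsto\Psi_t(b')$ solves \eqref{iso} on $[t_0,t_1]$.
\item[(b)] There is $r_1>r_0$ such that, for large $t$, every point within $t^{-2r_1}$ of $\Psi_t(b)$ equals $\Psi_t(b')$ for some $b'$ with $\|b'-b\|\le t^{-r_1}$.
\end{itemize}
\end{lem}
\begin{proof}
By Lemma \ref{glue}(a,b), the solution starting at $\Psi_{t_0}(b')$ equals $\Psi_t(b')$ as long as it is regular. The bound $t^C$ excludes poles. This proves (a).

By Lemma \ref{glue}(d), the holomorphic map $\Psi_{t_0}$ is injective near $b$. So its Jacobian determinant at $b$ is nonzero. The vector field \eqref{iso} is divergence free: $\partial\dot B_{ij}/\partial B_{ij}=0$, and $\partial\dot N_{ij}/\partial N_{ij}=\I t(d_i-d_j)x_{ij}$ is antisymmetric in $i,j$. By (a), $\det d\Psi_t(b)$ is therefore independent of $t$.

Cauchy's estimates bound the first and second derivatives of $\Psi_t$ by a power of $t$ on $\|b'-b\|\le t^{-r_0}/2$. By Cramer's rule, $\|d\Psi_t(b)^{-1}\|$ is also bounded by a power of $t$. Let $t^A$, $A>0$, be a common bound, and take $r_1>2A+r_0$. For large $t$ we have $\|d\Psi_t(b)^{-1}d\Psi_t(b')-1\|\le1/2$ on the ball of radius $t^{-r_1}$. By the contraction principle, its image contains the ball of radius $t^{-r_1-A}/2\ge t^{-2r_1}$ around $\Psi_t(b)$.
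\end{proof}

\subsection{Proof of Theorems \ref{thm1}(a) and \ref{thm2}}

By Proposition \ref{inverse} and Lemma \ref{stable}(a), $\Psi_t(b)$ is a solution with the stated asymptotics. It satisfies \eqref{fact} by (G1).

Let $\xi(t)$ be any solution with the same expansions. By Lemma \ref{stable}(b), $\xi(t)=\Psi_t(b_t)$ for large $t$, with $b_t\to b$. By Lemma \ref{glue}(a), $\xi$ is glued from every $b_t$. By Lemma \ref{glue}(d), $b_t$ is eventually constant. So $b_t=b$ and $\xi(t)=\Psi_t(b)$.

Finally, suppose that one solution has boundary values $b$ and $b'$. Then $\Lambda(b)=\Lambda(b')$. So the ratio of the two functions $\Phi(tx)$ is $\prod_c(x-x_c)^{\lambda_c-\lambda_c'}$, which does not depend on $t$. By \eqref{diagF} it equals $1$ for all $x\in\I(2\rho,\infty)$. Hence $\lambda_c=\lambda_c'$ for all $c$, and $b=b'$ by Lemma \ref{glue}(d).\qed

\section{Arbitrary solutions of the isomonodromy equation}\label{secall}

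The pair given by Proposition \ref{exist} has the correct exponent only modulo integers. We first show that this can almost always be repaired, and then treat all solutions.

\subsection{Proof of Theorem \ref{thm1}(b)}

Call $i\ne j$ \emph{linked at $c$} if $c=o$ or $x_{ij}=x_c$. Identify diagonal matrices with vectors, and let $\mathcal L_c$ be the lattice spanned by the $e_i-e_j$ with $i,j$ linked at $c$.

\paragraph{Shifting the exponents.}
We use the elementary transformations of \cite{JM}. Let $i,j$ be linked at $c$, write $H=H_{c,1}$, and suppose that $H_{ij}\ne0$. Replace the rows $y_k$ of $\wh H_c$ by
\[
y_j'=\frac{y_i}{H_{ij}},\qquad y_k'=y_k-\frac{H_{kj}}{H_{ij}}y_i\quad(k\ne i,j),\qquad
y_i'=(s+\alpha)y_i-\sum_{k\ne i}H_{ik}y_k,
\]
where $\alpha$ is chosen so that the $j$-th entry of $y_i'$ is $O(s^{-2})$. The new matrix is $(1+O(s^{-1}))s^{e_i-e_j}$. So we get a Schlesinger transformation of the $c$-th limiting system that adds $e_i-e_j$ to $\lambda_c$. It is rational in $b$. The new $H_{ji}$ is $1/H_{ij}$, and by Lemma \ref{liou} the transformation for $(j,i)$ is its inverse. Hence it is birational.

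It follows that, for $b$ outside a null set $\mathcal Z$, all compositions of these maps are defined. For $0\ne\eta=(\eta_c)\in\prod_c\mathcal L_c$, the polynomial $\sum_c\ell_c\langle\lambda_c,\eta_c\rangle$ in $b$ is not constant. We enlarge $\mathcal Z$ by the null sets on which one of these polynomials has integral real part.

Let a system be glued from $b\notin\mathcal Z$, and let $\nu\in\prod_c\mathcal L_c$. Shift each $\lambda_c$ by $\nu_c$. Both $D_c^+$ and $D_c^-$ are multiplied by $\delta_c=\prod_{a\ne c}(x_c-x_a)^{\nu_a}$, so conjugating the $c$-th system by $\delta_c$ restores $T_c^\pm$. Condition (G2) is preserved. Thus the system is also glued from a pair with exponents $\lambda_c+\nu_c$.

\paragraph{Choosing the shift.}
By (G2), $B$ is conjugate to $B_0$. So $\kappa=\Lambda-\Lambda(b)$ is integral with trace zero, that is, $\kappa\in\mathcal L_o$. Among all $\nu$ with $\sum_c\nu_c=\kappa$, choose one that minimizes
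\[
\mathcal E(\nu)=\tfrac12\sum_c\ell_c|\sigma_c|^2,\qquad \sigma_c=\re\lambda_c+\nu_c .
\]
The corresponding pair $b'$ has $\Lambda(b')=\Lambda$. We show that it is admissible by the usual optimality argument for network flows.

For $i,j$ linked at $c$, draw an arc $i\to j$ of colour $c$ and length $\ell_c(1+\sigma_{c,i}-\sigma_{c,j})$. Consider a simple directed cycle with $n_c$ arcs of colour $c$, and let $\eta_c$ be the sum of $e_i-e_j$ over those arcs. Then $\sum_c\eta_c=0$. The entries of $\eta_c$ are $0$ or $\pm1$, so $|\eta_c|^2\le2n_c$. The length of the cycle is therefore
\[
\sum_c\ell_c\big(n_c+\langle\sigma_c,\eta_c\rangle\big)\ \ge\ \mathcal E(\nu+\eta)-\mathcal E(\nu)\ \ge\ 0 .
\]
It is positive if $\eta=0$. Otherwise it is not an integer, since $b\notin\mathcal Z$. So every cycle has positive length, and this remains true when all arcs are shortened by a small $\varepsilon$. Let $\varpi_i$ be the length of a shortest path from $i$ to $1$ for the shortened arcs. Then
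\[
\varpi_i-\varpi_j\le\ell_c(1+\sigma_{c,i}-\sigma_{c,j})-\varepsilon
\]
on every arc. This is \eqref{adm} for $b'$, with $p=\re\Lambda-\varpi$. By Lemma \ref{glue}(a,b), the solution through our system is $\Psi_t(b')$.

\paragraph{The exceptional set.}
The data $(S_{-2},S_{-1},S_0,S_1,\Lambda)$ form an affine space of dimension $2n^2-n=\dim\M$. Suppose that a solution has no boundary value. By Proposition \ref{exist} and the above, either a chamber minor vanishes or the solution is glued from a point of $\mathcal Z$. In the first case its data lie in a proper analytic subset. In the second case, by (G1), they lie in the image of $\mathcal Z$ under one of countably many holomorphic maps. So the data lie in a null set.

The holomorphic map from $(N(1),B(1))$ to the data is injective on $\|B\|<1/4$. Indeed, for two such systems with equal data, $(F_0'F_0^{-1})^{\pm1}$ is single valued, and it is $O(|z|^{-1/2})$ at $0$ by Gronwall's inequality; so Lemma \ref{liou} applies. The Jacobian of this map is therefore not identically zero, and preimages of null sets are null.\qed

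\subsection{Polynomials that vanish to all orders}

Call a function of $t$ \emph{flat} if it is $O(t^{-r})$ for all $r$.

\begin{lem}\label{flat}
Let $b$ be admissible and let $f$ be a polynomial on $\C\times\M$. If $f(t,\Psi_t(b))$ is flat, then it vanishes identically.
\end{lem}
\begin{proof}
Let $f_k$ be the $k$-th derivative of $f$ along \eqref{iso}, which is again a polynomial. Each $f_k(t,\Psi_t(b))$ grows at most like a power of $t$. Use the inequality $|\varphi'(t)|\le2h^{-1}\sup|\varphi|+h\sup|\varphi''|$ on $[t,t+h]$, with $h=t^{-r}$. It shows by induction that all these functions are flat.

The common zero set $Z$ of the $f_k$ is invariant under the flow. By Hilbert's basis theorem it is cut out by finitely many of them, say $f_0,\dots,f_l$. The global \L ojasiewicz inequality \cite{Ho} gives $C,\alpha>0$ with
\[
\min\{1,{\rm dist}(\zeta,Z)\}^\alpha\le C(1+\|\zeta\|)^C\sum_{k\le l}|f_k(\zeta)|,\qquad\zeta\in\C\times\M .
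\]
So $Z$ is nonempty, and its distance from $(t,\Psi_t(b))$ is flat. Take a nearest point of $Z$ and let it flow until its time coordinate equals $t$. The vector field is polynomially bounded nearby, so the displacement is flat. By Lemma \ref{stable}(b), the point reached is $(t,\Psi_t(b_t))$ with $\|b_t-b\|\le t^{-r_1}$. By Lemma \ref{stable}(a) and the invariance of $Z$, we have $f(t',\Psi_{t'}(b_t))=0$ for $t_0\le t'\le t$. Now fix $t'$ and let $t\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

\paragraph{The equivalences.}
Lemma \ref{glue}(c) shows that (i) implies (ii). Assume (ii). By Proposition \ref{exist}, the solution is glued from an admissible $b$. By Lemma \ref{glue}(a,b), it is a Schlesinger transform of $\xi(t)=\Psi_t(b)$, which is (iii). Theorem \ref{thm2} shows that (iii) implies (i).

\paragraph{The quotient formula.}
Let $\wh H$ be the formal series of $\xi(t)$, and let $\kappa=\Lambda-\Lambda(b)$. The matrix $P$ of the transformation has degree at most $\max_i\kappa_i$ and satisfies
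\[
P\wh Hz^{-\kappa}=1+O(z^{-1}).
\]
In particular $\det P=1$. This is a finite linear system for the coefficients of $P$, with entries polynomial in $(t,\xi)$. If $\widetilde P$ solves the homogeneous system, then the polynomial $\widetilde PP^{-1}$ is $O(z^{-1})$, so $\widetilde P=0$. Hence some maximal minor $f_0$ of the system does not vanish identically along $\xi(t)$.

By Cramer's rule, $f_0P$ and $f_0^{n-1}P^{-1}$ are polynomial in $(t,\xi(t))$. Therefore so is $f_0^n\cdot(N,B)$. Take $f=f_0^n$. By Lemma \ref{flat}, $f(t,\xi(t))$ is not flat, so its series $f(t,\wh N,\wh B)$ is not zero.

\paragraph{The lower bound.}
Diagonal conjugation preserves principal minors, so we may take $h=1$. If $\mu(x,y)=0$, there is a vector $\eta\ne0$ supported in $J$ such that $M_x\eta$ is supported outside $J$. On the line $z=tx+\I\tau$, the vectors $F_1\eta$ for $\tau\ge0$ and $F_{-1}M_x\eta$ for $\tau\le0$ form one solution of \eqref{zeq}. Let $\psi(\tau)$ be this solution multiplied by $e^{ty\tau}$.

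As $\tau\to\pm\infty$, the $j$-th column of $F_{\pm1}$ is $O(|\tau|^Ce^{-t\tau v_j(x)})$. By the definition of $J$, $\psi$ tends to $0$ at both ends. It satisfies
\[
\psi'=\Big(\diag\big(t(y-v_i(x))-\I u_i\tau\big)+\I(N+B/z)\Big)\psi .
\]
Consequently
\[
\frac d{d\tau}\Big(\sum_{i\notin J}|\psi_i|^2-\sum_{i\in J}|\psi_i|^2\Big)
\ \ge\ 2\Big(t\min_i|v_i(x)-y|-\|N\|-\frac{\|B\|}{t|x|}\Big)\|\psi\|^2 .
\]
If \eqref{gap} failed, the expression being differentiated would increase strictly from $0$ to $0$. This proves \eqref{gap}.

\paragraph{Existence of the second kind.}
Prescribe $e^{2\pi\I\Lambda}=1$, $S_k=1+E_{12}$ for odd $k$, and $S_k=1-E_{21}$ for even $k$, where $E_{ij}$ are the matrix units. Lemma \ref{real}, with $\vartheta=Us^2/2+Ds$ and $Z=s^A$ for a suitable constant matrix $A$, gives a system \eqref{zeq} at $t=1$ with these data. The matrix $M_x$ differs from the identity only in its upper left block. That block is $\left(\begin{smallmatrix}0&1\\-1&1\end{smallmatrix}\right)$ for $x>0$ and $\left(\begin{smallmatrix}1&-1\\1&0\end{smallmatrix}\right)$ for $x<0$. Take a generic $x$ between $0$ and $x_{12}$, and a generic $y$ between $v_1(x)$ and $v_2(x)$. Then $J\cap\{1,2\}$ is $\{1\}$ if $x>0$ and $\{2\}$ if $x<0$. In both cases $\mu(x,y)=0$.\qed

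\end{document}
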